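\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\eps}{\varepsilon}

\title{Improved Bounds for Online Matching with\\ Heterogeneous Reusable Resources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online bipartite matching with reusable resources, an offline vertex returns to the market some time after it is matched. If all resources share one usage duration, the optimal competitive ratio is $1-1/e$, by a recent result of Cheng. If every resource has its own duration, the best known ratios are $0.500034$ for weighted resources and $0.5119$ for unweighted resources, both due to Bei, Tang, and Wu.

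For resource-dependent deterministic durations, we give a $0.562$-competitive algorithm in the weighted case and a $0.579$-competitive algorithm in the unweighted case. The same ratios hold for stochastic durations that are new better than used, a class that contains all distributions with increasing hazard rate. Our prices in the weighted case resemble the history-based pricing of Tang and Zhang. Our algorithms keep their own random choices off the record, price each resource by the posterior probability that it is in use, and pay for whatever they add to the record. The gap to the upper bound of $1-1/e$ remains open.
\end{abstract}

\section{Introduction}

Online bipartite matching, introduced by Karp, Vazirani, and Vazirani~\cite{KVV}, is the basic model for allocating a known supply to a demand that is revealed over time. Resources are given in advance. Requests arrive one by one, and each must be matched to a free neighbor or rejected on the spot. The greedy algorithm is $1/2$-competitive, and the randomized Ranking algorithm attains the optimal ratio $1-1/e$. Aggarwal et al.~\cite{AGKM} extended this to weighted resources, and Devanur, Jain, and Kleinberg~\cite{DJK} gave a primal dual proof of both results.

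In this model a resource is used once. In rental, cloud computing, and freelance markets, it comes back.

\paragraph{Reusable Resources.}
Gong et al.~\cite{Gong} introduced a model in which a matched resource is unavailable for a \emph{usage duration} and can then be matched again. We study the case of unit inventories. It is the most general one, since a resource with several units can be split into copies. Infinite durations give back the classical problem, so no algorithm is better than $(1-1/e)$-competitive.

\paragraph{Heterogeneous Durations.}
The primal dual analysis of Ranking rests on a monotonicity property: deleting a resource never gives a request a better option. If all resources have the same duration $d$, this survives inside each time window of length $d$, because no resource is matched twice there.

With different durations it fails. Let $u$ have duration $1$ and let $v$ never return. Consider requests at times $0$, $1/2$, and $1$, with neighborhoods $\{u,v\}$, $\{u\}$, and $\{u,v\}$. If the first request takes $v$, then the second takes $u$ and the third finds nothing. If $v$ is deleted, the third request finds $u$ free.

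\paragraph{Previous Results.}
Greedy is $1/2$-competitive for arbitrary resource-dependent duration distributions~\cite{Gong}. When inventories are large, the ratio $1-1/e$ is attained by Feng, Niazadeh, and Saberi~\cite{FNS} for deterministic durations and by Goyal, Iyengar, and Udwani~\cite{GIU} for stochastic ones. For unit inventories and a common deterministic duration, Delong et al.~\cite{Delong} obtained $0.589$, and Cheng~\cite{Cheng} recently reached $1-1/e$.

The survey of Huang, Tang, and Wajc~\cite{HTW} lists the case of an individual duration $d_v$ for each resource as open. Bei, Tang, and Wu~\cite{BTW} recently broke the $1/2$ barrier, for arbitrary resource-dependent distributions. They showed that Ranking is $(5-2\sqrt3)/3>0.5119$-competitive for unweighted resources. They also derived a $0.500034$-competitive algorithm for weighted resources, given sampling access to the distributions. To our knowledge these are the best bounds even for deterministic durations.

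\subsection{Our Contributions}

For resource-dependent deterministic durations we obtain ratios arbitrarily close to $9/16$ for weighted resources (Theorem~\ref{thm:weighted}) and to $0.58$ for unweighted resources (Theorem~\ref{thm:unweighted}). Both hold against the LP relaxation. Theorem~\ref{thm:nbu} extends the two ratios to stochastic durations that are new better than used (NBU). Table~\ref{tab:results} gives a summary. All numerical inequalities in the proofs can be checked by hand.

We do not determine the optimal ratio, and we do not improve on~\cite{BTW} for distributions outside the NBU class.

\begin{table}[h]
\centering
\begin{tabular}{lcccc}
\hline
 & \multicolumn{2}{c}{Weighted} & \multicolumn{2}{c}{Unweighted}\\
Durations & Previous & This paper & Previous & This paper\\
\hline
Common, deterministic & $1-1/e$~\cite{Cheng} & -- & $1-1/e$~\cite{Cheng} & --\\
Individual, deterministic & $0.500034$~\cite{BTW} & $\mathbf{0.562}$ & $0.5119$~\cite{BTW} & $\mathbf{0.579}$\\
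Individual, NBU & $0.500034$~\cite{BTW} & $\mathbf{0.562}$ & $0.5119$~\cite{BTW} & $\mathbf{0.579}$\\
\hline
\end{tabular}
\caption{Competitive ratios for unit inventories. The upper bound is $1-1/e$ in every row.}
\label{tab:results}
\end{table}

\paragraph{Economic View: Pricing by the Recorded History.}
Water-filling prices an offline vertex by its matched portion and lets each request buy from its cheapest neighbors. Tang and Zhang~\cite{TZ} showed, for fractional matching with all vertices online, that it helps to let the price depend on more of the history. Their price has two arguments: the current water level, and a number that is fixed when the vertex enters the market. This \emph{history-based pricing} resembles our pricing in the weighted case.

We use prices in an integral algorithm, and we let the algorithm choose which part of its history the prices may see. Each request is assigned by a lottery among some resources that are known to be free. The winner of the lottery is left out of the \emph{record}. The water level $x$ of a member is the probability, given the record, that it won. Its price depends on $x$ and on a discount rate $\kappa$ that is fixed when the lottery is created.

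To see why lotteries help, fix a target ratio $\Gamma>1/2$ and unit weights. A resource that is known to be in use must be paid $\Gamma$. This leaves $1-\Gamma$ for the request, too little to cover the dual constraint of a neighbor that stays free. A lottery with distribution $y$ costs only $\Gamma-\kappa(1-\sum_v y_v^2)$, and the discount makes up the difference.

\paragraph{Paying for Information.}
A later request needs to find out which of its neighbors are free. It does so by noisy \emph{tests}, whose outcomes go on the record. A test either certifies that a resource is free or raises its water level slightly. It also moves the levels of the other members of that resource's lottery. Prices are convex in the level, so a test gives back part of the discount, and the request is charged for this.

The dual constraints are then covered for every realization of the record. We never compare two runs of the algorithm, and so we need no monotonicity. The main work is to show that a request can afford to find enough free neighbors for a new lottery.

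\subsection{Other Related Works}

Chowdhury~\cite{Chowdhury} gave a deterministic algorithm with ratio $1-(1+1/c)^{-c}$ for fixed durations and inventories of at least $c$ units. This equals $1/2$ at $c=1$. Baek and Wang~\cite{BW} refined the guarantee of greedy in terms of the duration distributions.

Random choices among a few candidates are the basis of online correlated selection~\cite{FHTZ} and of its rental version in~\cite{Delong}. Those schemes bound the correlation between choices, whereas we track it exactly and pay for it. In Cheng's policy~\cite{Cheng}, a resource that loses a bid suspends the ranks that would have won, which resembles the update after one of our failed tests. Viewing a signal as a martingale split of a posterior, and valuing it through a convex function, is classical~\cite{AM}. Our treatment of stochastic durations couples the benchmark with the algorithm, in the spirit of~\cite{Gong}.

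\section{Preliminaries}

\paragraph{Online Matching with Reusable Resources.}
There is a finite set $V$ of resources. Resource $v$ has a known weight $w_v>0$ and a known duration $d_v\in(0,\infty]$. Requests $t=1,\dots,m$ arrive at times $a_1\le\dots\le a_m$. The request sequence is fixed in advance by an oblivious adversary. When request $t$ arrives:
\begin{itemize}
\item its set of neighbors $N(t)\subseteq V$ is revealed, and we may assume that it is nonempty;
\item the algorithm matches $t$ to an available neighbor $v$ and earns $w_v$, or leaves $t$ unmatched.
\end{itemize}
Define the window
\[
W(v,t)=\{s\le t:\ a_t<a_s+d_v\}.
\]
Resource $v$ is available to $t$ if it has not been matched to an earlier request of $W(v,t)$. We write $\ALG$ for the total reward. Stochastic durations are introduced in Section~\ref{sec:nbu}.

\paragraph{Primal Dual Analysis.}
The following LP, in variables $z_{vt}\ge0$ for $v\in N(t)$, bounds the offline optimum from above:
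\[
\max\ \sum_{v,t}w_vz_{vt}\qquad\text{s.t.}\qquad \sum_v z_{vt}\le1\quad\forall t,\qquad \sum_{s\in W(v,t)}z_{vs}\le1\quad\forall v,t.
\]
We use the dual certificate of~\cite{Delong}, and include its short proof.

\begin{lemma}\label{lem:pd}
Suppose that nonnegative numbers $\alpha_t$ and $\alpha_{vs}$ satisfy:
\begin{itemize}
\item \emph{Approximate dual feasibility:} $\alpha_t+\sum_{s\in W(v,t)}\alpha_{vs}\ge\gamma w_v$ for all $t$ and $v\in N(t)$;
\item \emph{Reverse weak duality:} $\sum_t\alpha_t+\sum_{v,s}\alpha_{vs}\le\E[\ALG]$.
\end{itemize}
Then $\E[\ALG]$ is at least $\gamma$ times the value of the LP.
\end{lemma}

\begin{proof}
Let $z$ be feasible, and fix $v$ and $s$. The requests $t$ with $s\in W(v,t)$ all lie in $W(v,t^*)$, where $t^*$ is the last of them. Hence their values $z_{vt}$ sum to at most $1$. Multiplying the first condition by $z_{vt}$ and summing gives $\gamma\sum w_vz_{vt}\le\sum_t\alpha_t+\sum_{v,s}\alpha_{vs}\le\E[\ALG]$.
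\end{proof}

\section{Improved Algorithm for Weighted Resources}\label{sec:weighted}

Fix $\eps\in(0,0.1]$ and $\Gamma=9/16$. We call $b_v=\Gamma w_v$ the \emph{full price} of $v$. The algorithm is built from three ingredients.

\paragraph{Lotteries.}
The lottery of request $s$ consists of a set of members, a probability distribution $y$ on them, and a discount rate $\kappa\ge0$ with $\kappa\le b_v$ for every member $v$. A \emph{winner} is drawn from $y$ and is matched to $s$.

Each member $v$ receives a \emph{ticket} $(v,s)$ with \emph{level} $x_{vs}$, initially $y_v$. The ticket is \emph{live} at request $t$ if $s\in W(v,t)$ and $x_{vs}>0$. Only resources without a live ticket will be made members. So a resource never holds two live tickets.

\paragraph{Tests.}
Consider a live ticket $(v,s)$ of level $x<1$. A \emph{test} of this ticket fails if $v$ is the winner of lottery $s$. Otherwise it succeeds with probability $\eps$, using a fresh coin. Put $p=\eps(1-x)$. The levels of $v$ and of all other members $u$ of the lottery are updated as follows:
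\begin{equation}\label{eq:update}
\begin{aligned}
\text{on success:}&\qquad x_{vs}\gets0, &\qquad x_{us}&\gets\frac{x_{us}}{1-x};\\
\text{on failure:}&\qquad x_{vs}\gets x':=\frac{x}{1-p}, &\qquad x_{us}&\gets\frac{(1-\eps)\,x_{us}}{1-p}.
\end{aligned}
\end{equation}
The \emph{record} lists the requests so far, the members, distributions and rates of the lotteries, and the tests with their outcomes. It does not list the winners.

\paragraph{Credits.}
A ticket of resource $v$ with level $x$, in a lottery of rate $\kappa$, carries the \emph{credit}
\begin{equation}\label{eq:credit}
g_v(\kappa,x)=b_vx-\kappa x(1-x).
\end{equation}
This function is convex and nondecreasing in $x$, from $0$ at $x=0$ to $b_v$ at $x=1$. A test updates the credits of the tickets that were live before the test. All other tickets keep their last credit.

Let $c_v$ be the credit of the live ticket of $v$, or $0$ if there is none. The \emph{deficit} of $v$ is $\Delta_v=b_v-c_v$. For a resource with a live ticket,
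\begin{equation}\label{eq:deficit}
\Delta_v=(1-x)(b_v+\kappa x),
\end{equation}
which is nonincreasing in $x$.

\paragraph{Our Algorithm.}
A request lowers a threshold $\theta$ and tests the neighbors whose deficits exceed it. It collects the neighbors that are found free in a set $F$. Let
\[
q(x)=(1-x)\left(1+\frac x4\right),
\]
which decreases from $1$ to $0$ on $[0,1]$. Every $v\in F$ will satisfy $b_v>\theta>0$. Its \emph{claim} $\ell_v\in(0,1)$ is defined by $b_v\,q(\ell_v)=\theta$, and it grows as $\theta$ falls. Let $L=\sum_{v\in F}\ell_v$.

The search \emph{closes} as soon as $L\ge2/5$. It then creates a lottery on $F$ with rate $\kappa=\theta/4$ and the following distribution.
\begin{itemize}
\item If $L\le1$, set $y_v=\ell_v/L$ for all $v\in F$.
\item If $L>1$, the search must have closed on the insertion of some $h$ into $F$. Set $y_h=\ell_h$, and $y_v=\ell_v(1-\ell_h)/(L-\ell_h)$ for the other members.
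\end{itemize}
The full procedure is Algorithm~\ref{alg:main}. The value $\theta_t$ will serve as the dual variable of the request.

\begin{algorithm}[ht]
\caption{Posterior pricing for reusable resources: processing request $t$}
\label{alg:main}
\begin{algorithmic}
\State $F\gets\emptyset$, \ $\theta\gets\max_{v\in N(t)}\Delta_v$
\Loop \Comment{Each iteration is a \emph{round}.}
  \For{$v\in N(t)\setminus F$, in a fixed order}
    \If{$(1-\eps)\Delta_v>\max\{\theta,\eps b_v\}$} \Comment{$v$ is \emph{eligible}.}
      \State if $v$ has a live ticket, test it
      \State if $v$ now has no live ticket, insert $v$ into $F$, and \textbf{close} if $L\ge2/5$
    \EndIf
  \EndFor
  \If{no resource was eligible in this round} \Comment{The round is \emph{idle}.}
    \If{$\theta\le\eps\min_{v\in N(t)}b_v$}
      \State \textbf{give up}
    \Else
      \State lower $\theta$ continuously to $(1-\eps)\theta$, and \textbf{close} if $L$ reaches $2/5$
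    \EndIf
  \EndIf
\EndLoop
\State \textbf{close:} set $\theta_t\gets\theta$, create the lottery on $F$, match $t$ to its winner, and return
\State \textbf{give up:} set $\theta_t\gets0$, leave $t$ unmatched, and return
\end{algorithmic}
\end{algorithm}

\paragraph{Remark.}
The marginal price $b_v-\kappa+2\kappa x$ has two arguments, like the price in~\cite{TZ}. The first argument remembers the threshold at which the ticket was issued. It is the same for all members of a lottery, whatever their weights. This is what lets a light member pay for the effect of its tests on a heavy one.

\paragraph{Analysis.}
We first check that levels are posterior probabilities and that the algorithm is feasible.

\begin{lemma}\label{lem:posterior}
At every step, conditioned on the record, the winners of different lotteries are independent, and $v$ is the winner of lottery $s$ with probability $x_{vs}$. A resource without a live ticket is available.
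\end{lemma}

\begin{proof}
We use induction on the steps. The choice of the ticket to test, and the parameters of a new lottery, are functions of the record. A new winner is drawn independently of the past. The likelihood of a test outcome depends on only one winner. So the posterior remains a product, and Bayes' rule gives~\eqref{eq:update}.

If $v$ is in use when $t$ arrives, it won some lottery $s\in W(v,t)$. The level of a winner never becomes zero, so the ticket $(v,s)$ is live.
\end{proof}

In particular, given the record, a test succeeds with probability $p$. For the accounting, we define the \emph{charge} of a test to be $2\kappa xx'$ if it succeeds and $0$ if it fails, where $x'$ is as in~\eqref{eq:update}.

\begin{lemma}\label{lem:test}
Condition on the record before a test. The expected change of every credit is nonnegative. The sum of these expected changes is at most the expected charge.
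\end{lemma}

\begin{proof}
By~\eqref{eq:update}, every level keeps its expectation. A credit is a linear function of the level plus $\kappa$ times its square. So the expected change of a live ticket's credit is $\kappa$ times the variance of its new level.

If a level moves by $\delta$ on success, this variance is $p\delta^2/(1-p)$. For the tested ticket, $|\delta|=x$. For another member $u$, we have $\delta_u=x\,x_{us}/(1-x)$. The numbers $\delta_u$ are nonnegative and sum to $x$, so their squares sum to at most $x^2$. The total expected change is therefore at most $2\kappa px^2/(1-p)=p\cdot2\kappa xx'$.
\end{proof}

The next lemma describes the outcome of the search. A failed test raises the deficits of the other members of the lottery, and these may be neighbors of the same request. Testing in rounds keeps this effect small.

\begin{lemma}\label{lem:search}
The search of request $t$ terminates with probability one, after at most $2|N(t)|/\eps^2$ tests in expectation. At termination:
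\begin{enumerate}
\item[(a)] every $v\in N(t)\setminus F$ satisfies $\theta_t+c_v\ge(1-3\eps)b_v$;
\item[(b)] if $v$ entered $F$ by a test with parameters $\kappa,x,x'$, then $x\le x'$ and $(1-x')(b_v+\kappa x')>\theta_t$;
\item[(c)] if the algorithm gives up, then $F=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
A tested resource has $\eps b_v<\Delta_v\le2b_v(1-x)$. So each test succeeds with conditional probability at least $\eps^2/2$. There are at most $|N(t)|$ successes, which bounds the expected number of tests. Each round that is not idle contains a test or an insertion. Each idle round ends the search or multiplies $\theta$ by $1-\eps$, so there are $O(\eps^{-1}\log(b_{\max}/(\eps b_{\min})))$ idle rounds. This proves termination.

(a) Up to normalization, a failed test multiplies the tested level by $1/(1-\eps)$, and a successful test sets it to zero. Both leave the other levels unchanged. Each ticket is tested at most once per round. Hence, for a resource $v$ that stays outside $F$ and has a live ticket of level $x$:
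\begin{itemize}
\item between any two moments of a round, its odds $x/(1-x)$ retain at least a $1-\eps$ fraction of their value;
\item if it is tested in a round, its odds at the end of the round are at least its odds at the start.
\end{itemize}
In the first situation $1-x$ grows by a factor of at most $1/(1-\eps)$. So does $\Delta_v$, by~\eqref{eq:deficit} if $x$ falls and by monotonicity if $x$ rises. In the second situation $\Delta_v$ does not grow. The deficit of a resource without a live ticket is constant.

Let $B_v=\max\{\theta,\eps b_v\}$. We claim that
\[
(1-\eps)^2\Delta_v\le B_v\qquad\text{for all }v\in N(t)\setminus F
\]
at the start of every round. Initially $\Delta_v\le\theta$. Now consider a round that is not idle. If $v$ is tested and stays outside $F$, its deficit does not grow. If $v$ is not eligible, then $(1-\eps)\Delta_v\le B_v$ at its turn, and the rest of the round costs one more factor $1-\eps$. In an idle round, $(1-\eps)\Delta_v\le B_v$ holds for all $v$, and then $B_v$ shrinks by a factor of at worst $1-\eps$. This proves the claim.

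It follows that $(1-\eps)^3\Delta_v\le B_v$ at all times. If $B_v=\eps b_v$ at termination, then $\Delta_v\le3\eps b_v$ and (a) holds. This case includes giving up. Otherwise $B_v=\theta_t$, and
\[
\theta_t+c_v\ge(1-\eps)^3(\Delta_v+c_v)\ge(1-3\eps)b_v.
\]

(b) We have $x'\ge x$ and $1-x'=(1-\eps)(1-x)/(1-p)\ge(1-\eps)(1-x)$. So $(1-x')(b_v+\kappa x')$ is at least $1-\eps$ times the deficit of $v$ before the test. By eligibility, this exceeds the threshold at that moment, which is at least $\theta_t$.

(c) If $v\in F$ and $\theta\le\eps b_v$, then $q(\ell_v)\le\eps<q(2/5)$. So $L>2/5$, and the search has already closed.
\end{proof}

\paragraph{Closing the Search.}
It remains to handle the members of $F$, and to show that the request can pay for everything. Define
\[
\Phi(\ell,y)=\frac79\,y-q(\ell)\,\frac{y(3+y)}4-\frac{\ell^2}2 .
\]
This will bound the surplus, per unit of full price, of a member with claim $\ell$ and winning probability $y$. We need two elementary inequalities, which are proved in Appendix~\ref{app:ineq}.

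\begin{lemma}\label{lem:ineq}
The function $\Phi$ satisfies
\begin{align}
\Phi(\ell,y)&\ge0 &&\text{for }0\le\ell\le y\le\min\{1,\tfrac52\ell\},\label{eq:phi1}\\
\Phi(\ell,\ell)&\ge1.7\,(\ell-\tfrac35)\,q(\ell) &&\text{for }\tfrac35\le\ell\le1.\label{eq:phi2}
\end{align}
\end{lemma}

For the accounting, a member $v$ of the new lottery with $y_v<\ell_v$ receives the \emph{subsidy}
\[
\sigma_{vt}=g_v(\theta_t/4,\ell_v)-g_v(\theta_t/4,y_v)\ge0.
\]
In all other cases $\sigma_{vt}=0$. Let $I_t$ be the sum of the initial credits of the tickets issued at $t$. Let $K_t$ be the sum of the charges of the tests made for $t$.

\begin{lemma}\label{lem:close}
Right after request $t$ is processed, in every realization,
\begin{gather}
\theta_t+c_v+\sigma_{vt}\ge(1-3\eps)b_v\qquad\text{for all }v\in N(t),\label{eq:cover}\\
\theta_t+I_t+K_t+\sum_v\sigma_{vt}\le\sum_{v\in F}w_vy_v.\label{eq:budget}
\end{gather}
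\end{lemma}

\begin{proof}
For $v\notin F$, inequality~\eqref{eq:cover} is Lemma~\ref{lem:search}(a). If the algorithm gives up, then $F=\emptyset$ and both sides of~\eqref{eq:budget} vanish. So suppose that the search closes, and write $\theta=\theta_t$.

Every $v\in F$ was eligible when it was inserted, so $b_v>\theta$. Hence the new rate $\theta/4$ is at most $b_v/4$. The same argument applies to all earlier lotteries, so every ticket of a resource $v$ has rate at most $b_v/4$.

For $v\in F$ we have $c_v+\sigma_{vt}\ge g_v(\theta/4,\ell_v)$, and
\[
b_v-g_v(\theta/4,\ell_v)=(1-\ell_v)\left(b_v+\frac{\theta\ell_v}4\right)\le b_v\,q(\ell_v)=\theta.
\]
This proves~\eqref{eq:cover}.

Only successful tests are charged, and each one inserts a resource into $F$. Suppose that $v$ was inserted by a test with parameters $\kappa,x,x'$. By Lemma~\ref{lem:search}(b) and $\kappa\le b_v/4$, we have $b_v\,q(x')>\theta$. Thus $x\le x'<\ell_v$, and the charge is at most $b_v\ell_v^2/2$. Since $\sum_{v\in F} y_v=1$, inequality~\eqref{eq:budget} follows once we show that $\sum_{v\in F}S_v\ge0$, where
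\[
S_v=w_vy_v-g_v(\theta/4,y_v)-\sigma_{vt}-\frac{b_v\ell_v^2}2-\theta y_v.
\]
Substituting $w_v=\frac{16}9b_v$ and $\theta=b_v\,q(\ell_v)$ gives
\begin{equation}\label{eq:surplus}
S_v=\begin{cases}
b_v\,\Phi(\ell_v,y_v)&\text{if }y_v\ge\ell_v,\\
b_v\,\Phi(\ell_v,\ell_v)-(\ell_v-y_v)(w_v-\theta)&\text{if }y_v<\ell_v.
\end{cases}
\end{equation}

If $2/5\le L\le1$, then $\ell_v\le y_v\le\min\{1,\frac52\ell_v\}$ for every member. So $S_v\ge0$ by~\eqref{eq:phi1}.

Now let $L>1$. The search had not closed before the insertion of $h$, so $L-\ell_h<2/5$ and $\ell_h>3/5$. Every other member $v$ has $y_v<\ell_v<2/5$. Hence $\theta>q(2/5)\,b_v=0.66\,b_v$, which gives $w_v<2.7\,\theta$. By~\eqref{eq:phi1} and~\eqref{eq:surplus},
\[
\sum_{v\in F\setminus\{h\}}S_v\ \ge\ -1.7\,\theta\sum_{v\in F\setminus\{h\}}(\ell_v-y_v)\ =\ -1.7\,\theta\,(L-1)\ \ge\ -1.7\,\theta\,(\ell_h-\tfrac35).
\]
On the other hand, \eqref{eq:phi2} gives $S_h=b_h\Phi(\ell_h,\ell_h)\ge1.7\,\theta\,(\ell_h-\frac35)$. So the sum is nonnegative.
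\end{proof}

\begin{theorem}\label{thm:weighted}
For weighted resources with resource-dependent deterministic durations, Algorithm~\ref{alg:main} earns in expectation at least $\frac9{16}(1-3\eps)$ times the value of the LP. For $\eps=10^{-4}$ it is $0.562$-competitive.
\end{theorem}

\begin{proof}
Let $C_{vs}\ge0$ be the credit of ticket $(v,s)$ at the end of the instance, or $0$ if the ticket was never issued. Set
\[
\alpha_t=\E[\theta_t],\qquad\alpha_{vs}=\E[C_{vs}+\sigma_{vs}].
\]
The total number of tests has finite expectation, and credits and charges are bounded. We may therefore sum the conditional expectations of Lemma~\ref{lem:test} over the tests.

Fix $t$ and $v\in N(t)$. Right after $t$ is processed, $c_v$ is zero or is the credit of a ticket $(v,s)$ with $s\in W(v,t)$. Credits are nonnegative and, by Lemma~\ref{lem:test}, do not decrease in expectation. Hence $\E[c_v]\le\sum_{s\in W(v,t)}\E[C_{vs}]$. Since $t\in W(v,t)$, taking expectations in~\eqref{eq:cover} gives approximate dual feasibility with $\gamma=(1-3\eps)\Gamma$.

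The final credits are the initial credits plus the changes caused by tests. By Lemma~\ref{lem:test}, $\E[\sum_{v,s}C_{vs}]\le\E[\sum_t(I_t+K_t)]$. By Lemma~\ref{lem:posterior}, the winner of each lottery is available. So the right side of~\eqref{eq:budget} is the expected reward of request $t$, given the record just before its winner is drawn. Summing~\eqref{eq:budget} over $t$ yields
\begin{equation}\label{eq:total}
\E\Big[\sum_t\theta_t+\sum_{v,s}(C_{vs}+\sigma_{vs})\Big]\le\E[\ALG].
\end{equation}
This is reverse weak duality, and Lemma~\ref{lem:pd} completes the proof.
\end{proof}

\section{Improved Algorithm for Unweighted Resources}\label{sec:unweighted}

In Section~\ref{sec:weighted} the rate of a lottery falls with the threshold, because the lottery may contain a light member. When all weights equal $1$, one rate serves for all lotteries, and we can raise the target ratio.

\paragraph{Our Algorithm.}
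Let $b_v=\Gamma=0.58$ for all $v$, and let $\kappa=0.17$ for all lotteries. Define $\ell$ as a function of the threshold by
\[
(1-\ell)(\Gamma+\kappa\ell)=\theta.
\]
Run Algorithm~\ref{alg:main} with two changes.
\begin{itemize}
\item The search closes as soon as $F\ne\emptyset$ and $\ell\ge2/(3|F|+1)$.
\item The lottery is uniform on $F$, and there are no subsidies.
\end{itemize}

\paragraph{Analysis.}
Lemmas~\ref{lem:posterior} and~\ref{lem:test} are unchanged. The proof of Lemma~\ref{lem:search} uses the closing rule only in part (c). That part still holds: if $F\neq\emptyset$, the search closes by the time $\ell\ge1/2$, that is, $\theta\le0.3325$, and $0.3325>\eps\Gamma$. So only Lemma~\ref{lem:close} needs a new proof.

\begin{lemma}\label{lem:close2}
The modified algorithm satisfies~\eqref{eq:cover} and~\eqref{eq:budget}.
\end{lemma}

\begin{proof}
As before, it suffices to consider a search that closes, and to prove~\eqref{eq:cover} for $v\in F$. Let $j=|F|$. The search closed either when $\ell$ reached $2/(3j+1)$ or when the $j$-th member was inserted. Therefore
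\begin{equation}\label{eq:range}
\ell\in\left[\tfrac12,1\right]\quad\text{if }j=1,\qquad\qquad\ell\in\left[\tfrac2{3j+1},\tfrac2{3j-2}\right]\quad\text{if }j\ge2.
\end{equation}
In both cases $\ell\le1/j$. Each member has level $1/j$, so its deficit is at most $\theta_t$. This proves~\eqref{eq:cover}.

By Lemma~\ref{lem:search}(b), each charge is at most $2\kappa\ell^2$. Also $I_t=\Gamma-\kappa(1-1/j)$. Hence
\[
1-\theta_t-I_t-K_t\ \ge\ f_j(\ell):=0.01-\frac{0.17}j+0.41\,\ell-0.17\,(2j-1)\,\ell^2.
\]
The function $f_j$ is concave, so it suffices to check the endpoints in~\eqref{eq:range}. We have $f_1(1/2)=0.0025$ and $f_1(1)=0.08$. For $j=i+2$ with an integer $i\ge0$, expanding gives
\begin{align*}
100\,j\,(3j+1)^2\,f_j\!\left(\tfrac2{3j+1}\right)&=9i^3+17i^2+9i+5>0,\\
100\,j\,(3j-2)^2\,f_j\!\left(\tfrac2{3j-2}\right)&=9i^3-i^2+8>0.
\end{align*}
This proves~\eqref{eq:budget}.
\end{proof}

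\begin{theorem}\label{thm:unweighted}
For unweighted resources with resource-dependent deterministic durations, the modified algorithm earns in expectation at least $0.58\,(1-3\eps)$ times the value of the LP. For $\eps=10^{-4}$ it is $0.579$-competitive.
\end{theorem}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:weighted}, with Lemma~\ref{lem:close2} in place of Lemma~\ref{lem:close}.
\end{proof}

\section{Extension to Stochastic Durations}\label{sec:nbu}

Now let each match of $v$ have an independent duration, drawn from a distribution $\mathcal D_v$ on $(0,\infty]$. The algorithm sees which resources have returned, and it can sample from each $\mathcal D_v$. The benchmark is the best policy that knows the whole request sequence, but learns the duration of a match only after making it.

A random duration $D$ is \emph{new better than used} if
\[
\Pr[D>a+r]\le\Pr[D>a]\cdot\Pr[D>r]\qquad\text{for all }a,r\ge0.
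\]
Deterministic, uniform, exponential, and Erlang durations have this property, as does every distribution with nondecreasing hazard rate.

\paragraph{Our Algorithm.}
Give each ticket $(v,s)$ a duration $D_{vs}$. If $v$ wins the lottery, this is the true duration of the match. Otherwise the algorithm draws it from $\mathcal D_v$. The ticket is live at request $t$ if $a_t<a_s+D_{vs}$ and $x_{vs}>0$. At each arrival, the record notes which tickets have expired. Everything else stays the same.

\begin{theorem}\label{thm:nbu}
Suppose that every $\mathcal D_v$ is new better than used. Then the algorithms of Sections~\ref{sec:weighted} and~\ref{sec:unweighted}, modified as above, are $\frac9{16}(1-3\eps)$-competitive for weighted resources and $0.58\,(1-3\eps)$-competitive for unweighted resources, respectively.
\end{theorem}

\begin{proof}
A ticket's duration has the same law whether or not the ticket wins. So we may regard all $D_{vs}$ as drawn at the outset, independently of each other and of the algorithm's coins. Lemmas~\ref{lem:posterior}--\ref{lem:search}, \ref{lem:close}, and~\ref{lem:close2} do not depend on when tickets expire. They hold conditioned on all the durations, and so does~\eqref{eq:total}.

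Fix a benchmark policy, together with its internal random bits. We run it alongside the algorithm and choose its durations so that each ticket is used at most once. Suppose that the policy matches request $t$ to $v$. If $v$ has no live ticket right after the algorithm processes $t$, we give the policy an independent duration. Otherwise we \emph{mark} the live ticket $(v,s)$, and we give the policy a duration
\[
D^*\ \ge\ R:=a_s+D_{vs}-a_t,
\]
constructed below. The policy then cannot use $v$ again before the ticket expires. So no ticket is marked twice.

To construct $D^*$, let $H$ consist of the record through request $t$, the durations of the policy's earlier matches, and the durations of the tickets marked earlier. The policy's choice at $t$ is a function of $H$. The ticket $(v,s)$ has not been marked before. So $H$ depends on $D_{vs}$ only through the event $D_{vs}>a_t-a_s$. For $D\sim\mathcal D_v$ and $r\ge0$, it follows that
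\[
\Pr[R>r\mid H]=\frac{\Pr[D>a_t-a_s+r]}{\Pr[D>a_t-a_s]}\le\Pr[D>r].
\]
By the quantile coupling, using one extra independent uniform variable, there is a $D^*\ge R$ whose law given $H$ is $\mathcal D_v$. Thus each duration of the policy has the correct law given the policy's past. Its expected reward is therefore unchanged by the coupling.

Let $P$ be the reward of the policy. Sum~\eqref{eq:cover} over the pairs $(v,t)$ that it matches. In every realization,
\[
(1-3\eps)\,\Gamma P\ \le\ \sum_t\theta_t+\sum_{v,t}\sigma_{vt}+\sum_{(v,s)\text{ marked}}\big(\text{credit of $(v,s)$ when it is marked}\big).
\]
Condition on all durations $D_{vs}$ and on all the extra randomness of the coupling. The time at which a ticket is marked is then a stopping time for the record, and the credit of the ticket is a nonnegative submartingale by Lemma~\ref{lem:test}. So the last sum has expectation at most $\E[\sum_{v,s}C_{vs}]$. Inequality~\eqref{eq:total} now gives $(1-3\eps)\,\Gamma\,\E[P]\le\E[\ALG]$.
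\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:ineq}}\label{app:ineq}

\paragraph{Inequality~\eqref{eq:phi1}.}
The function $\Phi(\ell,y)$ is concave in $y$, so we check the endpoints of the range of $y$. Recall that $q(\ell)=(4-3\ell-\ell^2)/4$.
\begin{itemize}
\item At $y=\ell$,
\[
\Phi(\ell,\ell)=\frac{\ell}{144}\left(4-27\ell+54\ell^2+9\ell^3\right)\ge0,
\]
because $27^2=729<864=4\cdot4\cdot54$.
\item At $y=5\ell/2$,
\[
\Phi(\ell,y)=\frac{y}{1440}\left(40-378\ell+945\ell^2+225\ell^3\right)\ge0,
\]
because $378^2=142884<151200=4\cdot40\cdot945$.
\item The endpoint $y=1$ occurs only when $\ell\ge2/5$. There
\[
\Phi(\ell,1)=-\frac29+\frac{3\ell}4-\frac{\ell^2}4.
\]
This is increasing on $[0,1]$ and equals $17/450$ at $\ell=2/5$.
\end{itemize}

\paragraph{Inequality~\eqref{eq:phi2}.}
Write $\ell=3/5+r$ with $0\le r\le2/5$. The formula for $\Phi(\ell,\ell)$ above becomes
\[
144\,\Phi(\ell,\ell)=5.5104+37.696\,r+89.64\,r^2+75.6\,r^3+9\,r^4.
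\]
Since $q(\ell)\le\frac54(\frac25-r)$, we also have
\[
144\cdot1.7\,r\,q(\ell)\le122.4\,r-306\,r^2.
\]
The difference of the two expressions is at least $5.5-85r+395r^2$. This is positive, because $85^2=7225<8690=4\cdot5.5\cdot395$. \qed

\end{document}
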